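\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,charter}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Osize}{\mathrm{OPT}_{\mathrm{size}}}
\newcommand{\Otime}{\mathrm{OPT}_{\mathrm{time}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\rad}{\mathrm{rad}}

\title{Near-Optimal Search Graphs for Every Euclidean Dataset:\\ Algorithms and Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
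\maketitle

\begin{abstract}
Given $n$ points in $\R^d$, how well can one approximate the best graph on which greedy search finds a $c$-approximate nearest neighbor of every query? Existing approximation algorithms optimize over $\alpha$-navigable graphs, a class defined by a sufficient condition for correctness. We show that this restriction can cost a polynomial factor in Euclidean space, and we remove it.

Our benchmark is the best graph, deterministic or randomized, on which greedy search is correct when it stops as soon as no step improves the squared distance by a factor $1-\eps$. For every fixed $c>1$ we give a polynomial-time algorithm whose output is correct for all queries in $\R^d$, with the same $c$ and with stopping threshold $\Omega(\eps)$. At every vertex, its degree is within a factor
\[
O\big(\log n+\eps^{-1}\log(2/\eps)\big)
\]
of the optimum, whatever the dimension. Each search visits $O(\eps^{-1}\log n)$ vertices, whatever the aspect ratio. For constant $\eps$, the graph is therefore within $O(\log n)$ of optimal in size and within $O(\log^2 n)$ of optimal in worst-case query time. The construction takes $\widetilde O(dn\cdot\mathrm{OPT}/\eps)$ time, where $\mathrm{OPT}$ is the optimal number of edges.

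The threshold cannot be dropped. Without it, the optimal size, degree and query time are all hard to approximate within $2^{\log^{1-\delta}n}$, unless NP has quasi-polynomial time algorithms.
\end{abstract}

\newpage

\section{Introduction}\label{sec:intro}

Graph-based indexes such as HNSW~\cite{MY20} and DiskANN~\cite{SDS19} are among the most widely used tools for nearest neighbor search. The index is a directed graph on the dataset $P$. In the basic search procedure, a query $q$ starts at some vertex and repeatedly moves to the out-neighbor closest to $q$, until no neighbor is an improvement. The goal is to end at a \emph{$c$-approximate nearest neighbor}, a point at most $c$ times farther from $q$ than the closest point of $P$. Some datasets admit sparse graphs on which this works and others do not. It is therefore natural to ask for an algorithm that finds a nearly best graph for the dataset at hand. We first describe what is known about this question.

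\paragraph{Sparsest Navigable Graphs~\cite{KPW25,CDF25}.}
Indyk and Xu~\cite{IX23} analyzed greedy search by means of the following property.

\begin{definition}[$\alpha$-Navigability~\cite{IX23,DGM24}]\label{def:nav}
A directed graph on a finite metric space $(P,\sfd)$ is \emph{$\alpha$-navigable} if all distinct $s,t\in P$ admit an edge $(s,u)$ with $\sfd(u,t)<\sfd(s,t)/\alpha$.
\end{definition}

On such a graph, greedy search reaches approximation arbitrarily close to $\frac{\alpha+1}{\alpha-1}$, in a number of steps logarithmic in the aspect ratio $\Delta$ of $P$. Khanna, Padaki and Waingarten~\cite{KPW25} and Conway et al.~\cite{CDF25} showed that finding the sparsest $\alpha$-navigable graph amounts to one Set Cover instance per vertex, so that its approximability threshold is $\Theta(\log n)$. Later work studied bicriteria versions~\cite{CZ26b,CDF26}, and Chen and Zhang~\cite{CZ26a} brought the time for an $O(\log n)$-approximation down to $\widetilde O(n^2)$.

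\paragraph{Navigability Is Only a Sufficient Condition.}
These algorithms are near-optimal among $\alpha$-navigable graphs. As~\cite{KPW25} point out, the resulting guarantee on query time is relative to the best graph \emph{under the analysis of}~\cite{IX23}. It says nothing about graphs on which greedy search is correct for other reasons.

For Euclidean data, the main setting in practice, such graphs exist. Navigability asks for one edge at $s$ that serves all queries near $t$. In Euclidean space, different queries near $t$ can use different edges, and a few short edges can together serve a very large number of targets. Graphs that are correct for all queries, called \emph{proximity graphs}, have been constructed with bounds exponential in the (doubling) dimension~\cite{LT25,HRR25,GHSV26}. Other recent work obtains strong bounds by adding Steiner points~\cite{DDD26}, or by changing the search rule and taking queries from the dataset~\cite{CDM26}. To our knowledge, no approximation guarantee for the best proximity graph of a given high-dimensional dataset was known.

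\paragraph{Motivating Questions and Contributions.}
We compare against graphs that are correct, whatever the reason.
\begin{itemize}
\item Given $P\subset\R^d$, can we efficiently find a graph nearly as sparse as the sparsest graph on which greedy search answers every query in $\R^d$ correctly?
\item Can the same graph be nearly optimal in query time, which also depends on the number of steps?
\end{itemize}
The answers depend on whether the search is allowed to rely on vanishingly small improvements. Let \emph{$\eps$-greedy search} be greedy search that stops once no neighbor reduces the squared distance by a factor $1-\eps$. Call a graph a \emph{$(c,\eps)$-proximity graph} if this search always returns a $c$-approximate nearest neighbor. We refer to $\eps$ as the \emph{margin}. Any graph that remains correct when squared distances are computed with relative error $\eps$ has margin $\eps$ (Remark~\ref{rem:noise}). We show that both questions have positive answers when the margin is at least $1/\poly\log n$, and negative answers when no margin is imposed.

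\subsection{Overview of Results}

Throughout, $c>1$ is a fixed constant.

\paragraph{Suboptimality of Navigable Graphs (Theorem~\ref{thm:gap}).}
If queries may come from any metric space containing $P$, then $\frac{c+1}{c-1}$-navigability is, up to ties, necessary as well as sufficient for correctness. For Euclidean queries it is far from necessary. We exhibit datasets with a proximity graph of degree $O(\log^2 n)$ and margin $\Omega(1/\log n)$, on which every $\alpha$-navigable graph has degree $n^{1-1/\alpha^2-o(1)}$ at every vertex. For $c=2$, even the sparsest $3$-navigable graph has degree $n^{8/9-o(1)}$, while our algorithm answers queries in polylogarithmic time.

\paragraph{Near-Optimal Size and Query Time (Theorem~\ref{thm:main}).}
Our main result is an algorithm that outputs a $(c,\Omega(\eps))$-proximity graph with the following guarantees, relative to the best $(c,\eps)$-proximity graph.
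\begin{itemize}
\item Every out-degree is within a factor $\rho=O(\log n+\eps^{-1}\log(2/\eps))$ of optimal. For $\eps\ge\log\log n/\log n$ this is $O(\log n)$, the ratio known for navigable graphs, against a benchmark that can be polynomially smaller.
\item The worst-case query time is within a factor $O(\rho\,\eps^{-1}\log n)$ of optimal. Neither ratio depends on $d$ or $\Delta$.
\item The benchmark may be a random graph that answers each fixed query correctly with probability only $1/2$. Our graph answers all queries correctly.
\end{itemize}
The running time is $\widetilde O(dn^2)$ whenever $1/\eps$ and the optimal average degree are polylogarithmic.

At a vertex $s$, the queries for which a target $t$ beats $s$ by a factor $c$ form a ball, and each edge out of $s$ serves a convex region of queries. We must cover $n-1$ balls with few regions, and a single ball may need many of them. Generic reweighting methods for such infinite covering problems~\cite{BG95} lose a factor of the dimension. We instead attach to each ball an online procedure that proposes one query at a time. After $m=O(\eps^{-1}\log(2/\eps))$ of its proposals have been served, the whole ball is covered (Lemma~\ref{lem:probe}). We then run greedy Set Cover on the current proposals, halving the weight of a ball each time its proposal is served. This loses $\log n+m$, the sum of the two terms and not their product (Lemma~\ref{lem:cover}).

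To bound the number of steps, we show that $\lceil\log_2 n\rceil$ extra edges per vertex force $\eps$-greedy search to stop within $O(\eps^{-1}\log n)$ steps (Lemma~\ref{lem:hops}). This holds for any graph in any metric space, so it also removes the aspect ratio from the step bound of~\cite{IX23}.

\paragraph{Hardness Without a Margin (Theorems~\ref{thm:hard} and~\ref{thm:intgap}).}
With no margin, the problem is as hard as Label Cover. Unless NP has quasi-polynomial time algorithms, the size, maximum degree and query time of the best proximity graph cannot be approximated within $2^{\log^{1-\delta}n}$. This remains true against a benchmark of margin $1/\poly(n)$, so the dependence of $\rho$ on $1/\eps$ cannot be made polylogarithmic. Against the randomized benchmark we show unconditionally that a loss of $\Omega(1/\eps)$ in the degree of a vertex is unavoidable.

\paragraph{Related Techniques and Scope.}
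The closest technique we know is that of Blum, Har-Peled and Raichel~\cite{BHR19}. They approximate a convex hull by a small subset using a greedy algorithm whose ratio is $\log n$ times an inverse squared error. Our online procedure uses the projection step of Haugazeau~\cite{Hau68}. Its rate is nearly $1/\eps$, and not $1/\eps^2$, because balls are curved, as with core-sets for enclosing balls~\cite{BC08}. Running greedy on sampled elements is standard~\cite{DIMV14}, and sampling is also used in~\cite{KPW25,CDF25,CZ26a}. Our extra edges resemble the finger lists of Karger and Ruhl~\cite{KR02}, who assume bounded growth. Giliberti et al.~\cite{GHSV26} remove the aspect ratio in low dimension using additional data structures. The encoding of Label Cover by vectors follows~\cite{ABSS97}.

We work in the model of~\cite{IX23,KPW25,LT25}: the vertices are the data points, and search is greedy from an arbitrary start. We make no claim against beam search, a fixed entry point, or Steiner points. We also do not know whether the $\log n$ term in $\rho$ is needed when $\eps$ is constant.

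\subsection{Organization of the Paper}

Section~\ref{sec:prelim} defines the problem and restates it as a covering problem. Section~\ref{sec:gap} compares navigable graphs with proximity graphs. Section~\ref{sec:alg} contains the algorithm, and Section~\ref{sec:hard} contains the lower bounds.

\section{Preliminaries}\label{sec:prelim}

Let $P\subset\R^d$ consist of $n\ge2$ distinct points, and let $\norm{\cdot}$ be the Euclidean norm. Graphs are directed, with vertex set $P$ and no loops, and $\deg_G$ denotes out-degree. We write
\[
\alpha_c:=\frac{c+1}{c-1},\qquad \gamma:=1-\frac1{c^2},
\]
and $O_c(\cdot)$ hides factors depending only on $c$. Running times count arithmetic operations, square roots included.

\subsection{The Sparsest Proximity Graph Problem}

An edge $(s,u)$ is \emph{$\eps$-improving} for a query $q$ if $\norm{q-u}^2\le(1-\eps)\norm{q-s}^2$. At a vertex $s$, both of our searches find an out-neighbor $u$ closest to $q$. \emph{Greedy search} moves to $u$ if $\norm{q-u}<\norm{q-s}$, and \emph{$\eps$-greedy search} moves to $u$ if $(s,u)$ is $\eps$-improving. Otherwise they return $s$. The \emph{query time} is the sum of the out-degrees of the visited vertices, and each unit of it costs $O(d)$ operations.

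\begin{definition}[Proximity Graphs]
A graph is a \emph{$c$-proximity graph} if greedy search returns a $c$-approximate nearest neighbor for every query $q\in\R^d$ and every start. It is a \emph{$(c,\eps)$-proximity graph} if $\eps$-greedy search does so. A \emph{randomized $(c,\eps)$-proximity graph} is a distribution over graphs for which, for each fixed query and start, $\eps$-greedy search does so with probability at least $1/2$.
\end{definition}

Say that $s$ is \emph{bad} for $q$ if $\norm{q-s}>c\norm{q-t}$ for some $t\in P$. The search may start anywhere, so correctness is a local property (see also~\cite{LT25}). A graph is a $(c,\eps)$-proximity graph if and only if, for every $q$, every bad vertex has an $\eps$-improving edge. The same holds for $c$-proximity graphs with strictly closer neighbors. In particular, adding edges preserves both properties, and every $(c,\eps)$-proximity graph is a $c$-proximity graph. The complete graph has margin $\gamma$, and we always take $0<\eps\le\gamma$.

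\begin{remark}\label{rem:noise}
Suppose greedy search stays correct when each squared distance may be underestimated by a factor as small as $1-\eps$. Then the graph is a $(c,\eps)$-proximity graph. Indeed, if a bad vertex $s$ has no $\eps$-improving edge, underestimating only $\norm{q-s}^2$ stops the search at $s$.
\end{remark}

We use three benchmarks, each an infimum over randomized $(c,\eps)$-proximity graphs $H$:
\[
k_s:=\inf_H\E[\deg_H(s)],\qquad
\Osize:=\inf_H\E[|E(H)|],\qquad
\Otime:=\inf_H\ \sup_{q,\,\mathrm{start}}\E[\text{query time}].
\]
Each is at most its deterministic counterpart. We have $\Osize\ge\sum_s k_s$, and starting the search at $s$ shows $\Otime\ge k_s$.

\subsection{Covering Apollonius Balls}

For distinct $s,t\in P$, let $A(s,t):=\{q:\norm{q-s}\ge c\norm{q-t}\}$. Expanding the squares gives
\begin{equation}\label{eq:apol}
\norm{q-s}^2-c^2\norm{q-t}^2=(c^2-1)\big(R^2-\norm{q-o}^2\big),\qquad o=s+\frac{t-s}{\gamma},\quad R=\frac{\norm{t-s}}{c\gamma}.
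\end{equation}
So $A(s,t)$ is the closed ball with center $o$ and radius $R$, and $\norm{o-s}=cR$. The vertex $s$ is bad for $q$ exactly when $q$ lies in the interior of some $A(s,t)$. When $s=0$, we write the \emph{gain} of the edge $(s,u)$ as
\[
g_u(q):=\norm q^2-\norm{q-u}^2=2\ip qu-\norm u^2,
\]
which is an affine function of $q$.

\begin{definition}[Fractional Cover]
A \emph{fractional cover} at $s$ is a nonnegative vector $(\omega_u)_{u\in P\setminus\{s\}}$ such that, for every $t\ne s$ and $q\in A(s,t)$, the edges $(s,u)$ that are $\eps$-improving for $q$ have total weight at least $1$. Let $\tau_s$ be the minimum of $\sum_u\omega_u$ over fractional covers.
\end{definition}

There are finitely many distinct constraints, so the minimum is attained.

\begin{claim}\label{claim:frac}
For every $s$, we have $1\le\tau_s\le\min\{2k_s,\,n-1\}$.
\end{claim}
\begin{proof}
Any one constraint gives $\tau_s\ge1$, and the all-ones vector is a fractional cover because $\eps\le\gamma$. Given a randomized $(c,\eps)$-proximity graph $H$, set $\omega_u=2\Pr[(s,u)\in H]$. If $q$ is interior to $A(s,t)$, then a search started at $s$ must leave $s$ with probability at least $1/2$. The constraint for $q$ follows by a union bound. If $q$ is on the boundary, choose an interior point $q'$ so close to $q$ that every edge that is not $\eps$-improving for $q$ is also not $\eps$-improving for $q'$. The constraint for $q'$ then implies the one for $q$.
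\end{proof}

\subsection{The Label Cover Problem}

An instance consists of a bipartite graph $(X,Y,F)$, an alphabet $\Sigma$, and a map $\pi_e:\Sigma\to\Sigma$ for each $e\in F$. Put $k=|X|+|Y|$ and $M=k+|F|+|\Sigma|$. A \emph{label} is an element of $(X\cup Y)\times\Sigma$. A set of labels \emph{covers} $e=(x,y)$ if it contains $(x,\sigma)$ and $(y,\pi_e(\sigma))$ for some $\sigma$. The next statement is the standard minimization form of the PCP theorem with parallel repetition.

\begin{lemma}[\cite{Raz98,Kor01}]\label{lem:lc}
Fix $\delta\in(0,1)$ and let $\kappa=\lceil2^{\log^{1-\delta}M}\rceil$. Unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\poly\log n})$, no polynomial-time algorithm distinguishes the following cases.
\begin{itemize}
\item \textup{(Yes)} Some choice of one label per vertex covers all edges.
\item \textup{(No)} Every set of labels covering all edges has size at least $\kappa k$.
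\end{itemize}
\end{lemma}

\section{Navigable Graphs Are Polynomially Suboptimal in Euclidean Space}\label{sec:gap}

\begin{theorem}\label{thm:gap}
For infinitely many $n$, there is an $n$-point Euclidean dataset with the following properties.
\begin{itemize}
\item For every $c>1$, it has a $(c,\Omega_c(1/\log n))$-proximity graph of maximum degree $O(\log^2n)$.
\item For every $\alpha>1$, every vertex of every $\alpha$-navigable graph has degree at least $n^{1-1/\alpha^2-o(1)}$.
\end{itemize}
\end{theorem}

We first describe correctness exactly, for general metrics and for Euclidean space. The two lemmas explain where the gap comes from, but later proofs do not rely on them. The sufficiency in the first is the argument of~\cite{IX23}.

\begin{lemma}[Metric Queries]\label{lem:metric}
Let $G$ be a graph on a finite metric space $(P,\sfd)$. Greedy search on $G$ returns a $c$-approximate nearest neighbor, for every start and every query in every metric space containing $P$, if and only if all distinct $s,t$ admit an edge $(s,u)$ with $\sfd(u,t)\le\sfd(s,t)/\alpha_c$.
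\end{lemma}
\begin{proof}
Let $D=\sfd(s,t)$. Suppose such an edge exists and $\sfd(q,s)>c\,\sfd(q,t)$. Then $D<(1+1/c)\sfd(q,s)$, so $\sfd(q,u)\le\sfd(q,t)+D/\alpha_c<\sfd(q,s)$.

Suppose instead that every out-neighbor $u$ of $s$ has $\sfd(u,t)>D/\alpha_c$. Take $r<D/(c+1)$ so close to $D/(c+1)$ that all of them satisfy $\sfd(u,t)>D-2r$. Attach a new point $q$ to $t$ at length $r$ and to $s$ at length $D-r$, and take the shortest-path metric. Distances within $P$ are unchanged. We get $\sfd(q,s)=D-r>cr$, and $\sfd(q,u)>D-r$ for every out-neighbor $u$. So the search stops at the bad vertex $s$.
\end{proof}

\begin{lemma}[Euclidean Queries]\label{lem:mix}
A graph on $P\subset\R^d$ is a $c$-proximity graph if and only if, for all distinct $s,t$, some probability distribution over the out-neighbors $u$ of $s$ satisfies
\[
\ip{t-s}{\E u-s}-\tfrac1c\norm{t-s}\,\norm{\E u-s}\ \ge\ \tfrac\gamma2\,\E\norm{u-s}^2 .
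\]
\end{lemma}
\begin{proof}
Translate so that $s=0$. By~\eqref{eq:apol}, the inequality says that the affine function $\E g_u$ is nonnegative on $A(0,t)$. This function is negative at $0$, so it is then nonconstant, and hence positive on the interior of $A(0,t)$. Thus every interior query has a neighbor of positive gain. Conversely, in a $c$-proximity graph we have $\max_ug_u\ge0$ on $A(0,t)$ by continuity, and the minimax theorem supplies the distribution.
\end{proof}

In Euclidean space, then, a mixture of neighbors can do the work of a single neighbor. A product of simplices makes full use of this.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $k\ge2$ and $P=\{e_1,\dots,e_k\}^k\subset(\R^k)^k$, so $n=k^k$. Join two points if they differ in exactly one of the $k$ blocks. All degrees equal $k(k-1)$. If $\norm{q-s}>c\norm{q-t}$, then summing over blocks,
\[
\sum_{i=1}^k\big(\norm{q_i-s_i}^2-\norm{q_i-t_i}^2\big)>\gamma\norm{q-s}^2 .
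\]
Replacing $s_i$ by $t_i$ in the block with the largest term gives a $(\gamma/k)$-improving edge. Since $k\le\log_2n$, the first item follows.

Now fix $s$ in an $\alpha$-navigable graph. There are $(k-1)^k\ge n/4$ targets that differ from $s$ in every block. Each needs an out-neighbor of $s$ that differs from it in fewer than $k/\alpha^2$ blocks. One out-neighbor serves at most $2^kk^{k/\alpha^2}$ targets. Hence $\deg(s)\ge n^{1-1/\alpha^2}/2^{k+2}$, and $2^k=n^{o(1)}$.
\end{proof}

For $\alpha=\alpha_c$ the exponent is $4c/(c+1)^2$, which tends to $1$ as $c\to1$. The gap is polynomial for every constant $\alpha>1$, so it also applies to the sharper Euclidean analysis of DiskANN in~\cite{GKSW25}.

\section{Approximating the Best Proximity Graph}\label{sec:alg}

\begin{theorem}\label{thm:main}
Let $P\subset\R^d$ have $n$ points, let $c>1$ and $0<\eps\le\gamma$, and put
\[
\eps':=\frac{\eps}{2\alpha_c^2},\qquad \rho:=\log n+\frac1\eps\log\frac2\eps .
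\]
There is a randomized algorithm that always outputs a $(c,\eps')$-proximity graph $G$. With probability $1-O(1/n^2)$, all of the following hold.
\begin{itemize}
\item Every vertex has $\deg_G(s)\le O_c(\rho)\cdot k_s$. In particular, $|E(G)|\le O_c(\rho)\cdot\Osize$.
\item For every query and start, $\eps'$-greedy search visits $O_c(\eps^{-1}\log n)$ vertices. Its query time is at most $O_c(\rho\,\eps^{-1}\log n)\cdot\Otime$.
\item The algorithm runs in time $O_c(\rho\log n\cdot dn\cdot\Osize)$.
\end{itemize}
Here $k_s$, $\Osize$ and $\Otime$ are defined with margin $\eps$.
\end{theorem}

The path of $\eps'$-greedy search is a prefix of the path of greedy search. So ordinary greedy search on $G$ also reaches a $c$-approximate nearest neighbor within the stated bound.

We treat one ball in Subsection~\ref{sec:one} and all the balls at a vertex in Subsection~\ref{sec:all}. Subsection~\ref{sec:hops} bounds the number of steps.

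\subsection{Covering One Ball}\label{sec:one}

A \emph{probe} for the pair $(s,t)$ is an interactive procedure. While \emph{active}, it holds a \emph{proposal} $q\in A(s,t)$. It may be \emph{fed} any $u\in P\setminus\{s\}$ such that $(s,u)$ is $\eps$-improving for $q$. It then makes a new proposal or halts. Define
\[
\beta:=\frac{\eps(c-1)^2}{8(c+1)},\qquad
m:=\Big\lfloor\frac1\beta\ln\Big(1+\frac1\beta\Big)\Big\rfloor+1=O_c\Big(\frac1\eps\log\frac2\eps\Big).
\]

\begin{lemma}\label{lem:probe}
There is a deterministic probe, using $O(d)$ time per step, with the following properties no matter which points it is fed.
\begin{itemize}
\item It halts after being fed at most $m$ times.
\item Once it halts, for every $q\in A(s,t)$ it has been fed some $u$ such that $(s,u)$ is $\eps'$-improving for $q$.
\end{itemize}
\end{lemma}

\begin{proof}
Translate and scale so that $s=0$ and $A=A(s,t)$ has radius $1$. Its center $o$ has norm $c$, and every $q\in A$ satisfies $c-1\le\norm q\le c+1$. Let $\mu:=\eps(c-1)^2$, so that $\beta=\mu/(8(c+1))$. For $x\in\R^d$ define
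\[
H(x):=\{y:\ip{y-x}{x-o}\ge0\},
\]
which is all of $\R^d$ when $x=o$. Every $y\in H(x)$ satisfies
\begin{equation}\label{eq:pyth}
\norm{y-o}^2\ge\norm{x-o}^2+\norm{y-x}^2 .
\end{equation}

\emph{The probe.} The state is a point $x$, initially $o$. Write $\delta=\norm{x-o}$. The probe is active as long as $\delta\le1$, and its proposal is
\[
q=\theta x,\qquad\text{where }\ \theta:=1-\frac{1-\delta}{\norm x}.
\]
Since $\norm x\ge c-\delta>1-\delta$, we have $\theta\in(0,1]$. Also $\norm{q-x}=1-\delta$, so $q\in A$. When fed $u$, the probe replaces $x$ by the point $x'$ closest to $o$ in
\[
K:=H(x)\cap\{y:g_u(y)\le\mu/2\}.
\]
This is a projection onto an intersection of two halfspaces, which takes $O(d)$ time.

\emph{Coverage.} Let $V$ be the set of $y$ with $g_u(y)\le\mu/2$ for all $u$ fed so far. Note that $0\in V$. We claim that $V\subseteq H(x)$ at all times. This is clear initially. After a step, $V\subseteq K$, so $K$ is nonempty and $x'$ is well defined. As $x'$ is the projection of $o$ onto the convex set $K$, we get $K\subseteq H(x')$, which proves the claim.

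At halting, $\delta>1$, so~\eqref{eq:pyth} shows that $V$ is disjoint from $A$. Every $q\in A$ therefore has a fed point $u$ with
\[
g_u(q)>\frac\mu2=\eps'(c+1)^2\ge\eps'\norm q^2 .
\]

\emph{Number of steps.} Let $\Phi:=1-\delta^2+\beta$. It starts at $1+\beta$, and it is at least $\beta$ while the probe is active. Consider a step with proposal $q=\theta x$ and fed point $u$. We have $g_u(q)\ge\eps\norm q^2\ge\mu$, and so
\[
g_u(x)=\frac{g_u(q)+\norm u^2}{\theta}-\norm u^2
\ \ge\ \mu+(1-\theta)\norm u^2
\ \ge\ \mu+\frac{1-\delta^2}{2(c+1)}\norm u^2 .
\]
The last inequality uses $\norm x\le c+1$ and $1-\delta\ge(1-\delta^2)/2$. Moreover $\norm u\le\norm q+\norm{q-u}\le2(c+1)$, which gives $\mu/4\ge\beta\norm u^2/(2(c+1))$. Combining these bounds and applying the AM--GM inequality,
\[
g_u(x)-\frac\mu2\ \ge\ \frac\mu4+\frac{\Phi\norm u^2}{2(c+1)}\ \ge\ 2\norm u\sqrt{\beta\Phi}.
\]
The function $g_u$ is $2\norm u$-Lipschitz and $g_u(x')\le\mu/2$. Hence $\norm{x'-x}^2\ge\beta\Phi$. By~\eqref{eq:pyth} with $y=x'$, the step increases $\delta^2$ by at least $\beta\Phi$, so the new potential is at most $(1-\beta)\Phi\le e^{-\beta}\Phi$.

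If the probe is still active after $j$ steps, then $\beta\le(1+\beta)e^{-\beta j}$, and so $j<m$.
\end{proof}

\subsection{Covering All Balls at a Vertex}\label{sec:all}

\paragraph{Algorithm Overview.}
Fix $s$ and run one probe for each target $t\ne s$. Say that $u$ \emph{hits} an active target $t$ if $(s,u)$ is $\eps$-improving for the current proposal of its probe. Every proposal is a real query in $A(s,t)$. So however the proposals evolve, one fixed fractional cover of weight $\tau_s$ covers all of them. In each round we use this to hit a constant fraction of the total weight with $O(\tau_s)$ edges, where the weight of a target halves each time it is fed. The algorithm finds the scale of $\tau_s$ by doubling a guess $k$.

\begin{algorithm}[ht]
\caption{$\mathrm{CoverVertex}(s)$}\label{alg:cover}
Set $N\gets\emptyset$ and $k\gets1$. For each $t\ne s$, start a probe for $(s,t)$ and set $w_t\gets1$\;
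\While{some probe is active}{
Let $W$ be the total weight of the active targets\;
Sample $L=\lceil8(2k+4)\ln n\rceil$ active targets independently, with probabilities $w_t/W$\;
$S\gets\emptyset$\;
\ForEach{$u\in P\setminus\{s\}$}{
add $u$ to $S$ if it hits at least $L/(2k)$ samples that $S$ does not yet hit\;
}
Let $T$ be the set of all active targets hit by $S$\;
\eIf{$\sum_{t\in T}w_t\ge W/4$}{
$N\gets N\cup S$\;
for each $t\in T$, feed its probe one point of $S$ that hits it, and halve $w_t$\;
}{
$k\gets2k$\;
}
}
\Return $N$\;
\end{algorithm}

Samples are counted with multiplicity. Call a round \emph{successful} if it takes the first branch.

\begin{claim}\label{claim:round}
Every round has $|S|\le2k$. A round with $k\ge\tau_s$ is successful with probability at least $1-n^{-4}$, conditioned on any history.
\end{claim}
\begin{proof}
Each point of $S$ hits at least $L/(2k)$ new samples, so $|S|\le2k$. Let $Z$ be the number of samples that are not hit at the end of the scan. Every $u$ hits fewer than $L/(2k)$ of them. Summing the constraints of an optimal fractional cover $\omega$ over these samples gives
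\[
Z\le\sum_u\omega_u\cdot\frac L{2k}=\frac{\tau_sL}{2k}\le\frac L2 .
\]
So $S$ hits at least half of the samples.

Now fix any set that hits less than $W/4$ of the weight. By Hoeffding's inequality, it hits at least half of the samples with probability at most $e^{-L/8}\le n^{-2k-4}$. There are at most $n^{2k}$ subsets of $P\setminus\{s\}$ of size at most $2k$, and a union bound finishes the proof.
\end{proof}

\begin{lemma}\label{lem:cover}
Algorithm~\ref{alg:cover} returns a set $N$ such that, whenever $s$ is bad for $q$, some edge $(s,u)$ with $u\in N$ is $\eps'$-improving for $q$. If $m\le n$, then with probability $1-O(n^{-3})$ we have $|N|=O(\tau_s(\log n+m))$, and the running time is $O(dn\tau_s(\log n+m)\log n)$.
\end{lemma}
\begin{proof}
The algorithm ends only when all probes have halted, and every fed point lies in $N$. So the first statement follows from Lemma~\ref{lem:probe}.

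Initially $W<n$, and each successful round multiplies $W$ by at most $7/8$. An active probe has been fed fewer than $m$ times, so $W\ge2^{-m}$ as long as the loop runs. Hence there are $O(\log n+m)$ successful rounds. Together with Claim~\ref{claim:round}, this shows that the algorithm terminates almost surely.

If any round with $k\ge\tau_s$ fails, then one of the first $O(\log n+m)$ such rounds fails. For $m\le n$, this has probability $O(n^{-3})$. Otherwise $k<2\tau_s$ throughout, and only $O(\log n)$ rounds fail. Each successful round then adds at most $4\tau_s$ points to $N$. Each round performs $O(n(L+k))=O(n\tau_s\log n)$ hit tests and at most $n$ probe updates, at cost $O(d)$ each.
\end{proof}

\subsection{Bounding the Number of Steps}\label{sec:hops}

This subsection applies to any metric space $(\mathcal X,\sfd)$ containing $P$, with $\eps$-greedy search defined using $\sfd$. Let $J=\lceil\log_2n\rceil$. For $s\in P$ and $j\in[J]$, let $S_j(s)$ consist of the $\min\{2^j,n\}$ points of $P$ nearest to $s$, including $s$, with ties broken arbitrarily.

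\begin{definition}[Shortcuts]\label{def:short}
Let $S=S_j(s)$. For $u\in S$, let $\rad(u)$ be the least $r$ such that more than half of $S$ lies within distance $r$ of $u$. A \emph{shortcut} for $(s,j)$ is a point $u\in S$ such that fewer than $\lfloor|S|/2\rfloor+1$ points $v\in S$ have $\rad(v)<\rad(u)$.
\end{definition}

More than half of the points of $S$ are shortcuts. So among $\lceil4\log_2n\rceil$ uniform samples from $S$, one of least radius is a shortcut with probability at least $1-n^{-4}$. Thus, with probability $1-O(n^{-2})$, we find a shortcut $u_j(s)$ for all pairs $(s,j)$ using $O(n^2\log n)$ distance evaluations and other operations.

\begin{lemma}\label{lem:hops}
Let $G$ be any graph containing the edges $(s,u_j(s))$ for all $s$ and $j$ with $u_j(s)\ne s$. For every $\eps\in(0,1)$, every query $q\in\mathcal X$ and every start, $\eps$-greedy search on $G$ visits $O(\eps^{-1}\log n)$ vertices.
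\end{lemma}
\begin{proof}
For $j\in[J]$, let $r_j$ be the distance from $q$ to its $(2^{j-1}+1)$-th nearest point in $P$, and let $r_{J+1}=\infty$. We first show that
\begin{equation}\label{eq:jump}
r_j\le\sfd(q,s)<r_{j+1}/3\quad\Longrightarrow\quad\sfd(q,u_j(s))\le3r_j .
\end{equation}
Let $D=\sfd(q,s)$ and $S=S_j(s)$, and let $C$ be the set of points of $P$ within distance $r_j$ of $q$. Every point within $2D$ of $s$ is within $3D<r_{j+1}$ of $q$. There are at most $\min\{2^j,n\}$ such points, so all of them belong to $S$. In particular $C\subseteq S$.

Now $|C|\ge2^{j-1}+1>|S|/2$, and $C$ has diameter at most $2r_j$. So more than half of the points of $S$ have radius at most $2r_j$, and therefore $\rad(u_j(s))\le2r_j$. Two sets that each contain more than half of $S$ must intersect. Hence some point of $C$ is within $2r_j$ of $u_j(s)$, which proves~\eqref{eq:jump}.

Consider the visited vertices whose distance to $q$ lies in $[r_j,r_{j+1})$. Each move multiplies the distance by at most $e^{-\eps/2}$. So each of the ranges $[r_j,3r_j]$ and $[r_{j+1}/3,r_{j+1})$ contains at most $1+(2\ln3)/\eps$ of them. The range $(3r_j,r_{j+1}/3)$ contains at most one, by~\eqref{eq:jump} and because the search moves to a closest neighbor. Finally, at most one point of $P$ is at distance less than $r_1$. Summing over $j$ gives the bound.
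\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $m>n$, output the complete graph. Its degrees are less than $m\le2mk_s$, and every search visits at most two vertices.

Otherwise, join each $s$ to the set returned by $\mathrm{CoverVertex}(s)$ and to the points $u_j(s)$. By Lemma~\ref{lem:cover}, the result is always a $(c,\eps')$-proximity graph. With probability $1-O(n^{-2})$, the bounds of that lemma hold at every vertex and every $u_j(s)$ is a shortcut. In that event, Claim~\ref{claim:frac} gives
\[
\deg_G(s)\le O\big(\tau_s(\log n+m)\big)+J=O_c(\rho)\cdot k_s .
\]
Lemma~\ref{lem:hops}, applied with $\eps'$, bounds the number of visited vertices. The bounds on size and query time follow from $\sum_sk_s\le\Osize$ and $k_s\le\Otime$. Summing the running time in Lemma~\ref{lem:cover} over $s$ gives the last item. The $O(dn^2\log n)$ time spent on shortcuts is absorbed, because $\Osize\ge n/2$.
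\end{proof}

\begin{remark}
On the dataset of Theorem~\ref{thm:gap}, taking $\eps=\gamma/k$ gives $\rho=O_c(\log n)$. The algorithm then returns a graph of degree $O_c(\log^3n)$ and query time $O_c(\log^5n)$.
\end{remark}

\section{Hardness Without a Margin}\label{sec:hard}

\begin{theorem}\label{thm:hard}
Fix $c>1$ and $\delta\in(0,1)$. There is a constant $C$ such that, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\poly\log n})$, no polynomial-time algorithm that outputs a $c$-proximity graph on Euclidean datasets approximates any of
\begin{itemize}
\item the number of edges,
\item the maximum degree, or
\item the worst-case query time of greedy search
\end{itemize}
within a factor $2^{\log^{1-\delta}n}$. This holds even if the output is compared only with $(c,n^{-C})$-proximity graphs, on datasets that admit one.
\end{theorem}

We build a gadget in which a single source must solve Label Cover, and then repeat it at many scales so that most vertices must do so. We will use one simple fact. Let
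\[
\zeta:=\frac{c-1}{2(c+1)},\qquad\eps_0:=1-\Big(\frac{c+1}{2c}\Big)^2>0 .
\]

\begin{claim}\label{claim:near}
If $\norm{u-t}\le\zeta\norm{s-t}$, then $(s,u)$ is $\eps_0$-improving for every $q\in A(s,t)$.
\end{claim}
\begin{proof}
We have $\norm{s-t}\le(1+1/c)\norm{q-s}$. So $\norm{q-u}\le\norm{q-t}+\zeta\norm{s-t}\le\frac{c+1}{2c}\norm{q-s}$.
\end{proof}

\subsection{The Gadget}

Fix a Label Cover instance, with $k$, $M$ and $\kappa$ as in Lemma~\ref{lem:lc}. Take orthonormal vectors $e_0$, $a_e$, $f_{e,\sigma}$ and $p_i$, for $e\in F$, $\sigma\in\Sigma$ and $i\in[\kappa M]$. Put $b:=|F|^{-1/2}\sum_ea_e$. For $x\in X$ and $y\in Y$, define
\[
v_{(x,\sigma)}:=\sum_{e\ni x}\big(a_e+f_{e,\pi_e(\sigma)}\big),\qquad
v_{(y,\sigma)}:=\sum_{e\ni y}\big(a_e-f_{e,\sigma}\big).
\]
These vectors have norm at most $\sqrt{2|F|}$. Set
\[
\eta:=\min\Big\{\frac{c-1}4,\ \frac1{4|F|(1+|\Sigma|)}\Big\},\qquad
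\theta:=\frac{\zeta}{2\sqrt{2|F|}},\qquad
r:=\frac{\theta\eta}{4k},\qquad
\lambda:=\sqrt{c^2-(1+\eta)^2}.
\]

\begin{definition}[The Gadget $\Gamma$]
The set $\Gamma$ consists of
\begin{itemize}
\item two points $h^\pm:=\pm re_0$;
\item a point $u_\ell:=r(e_0+\theta v_\ell)$ for each label $\ell$, where coinciding points are identified;
\item targets $t_i:=\gamma o_i$ for $i\in[\kappa M]$, where $o_i:=(1+\eta)b+\lambda p_i$.
\end{itemize}
\end{definition}

All points of $\Gamma$ have norm in $[r,c]$, and those other than the targets have norm at most $2r$. By~\eqref{eq:apol}, $A(0,t_i)$ is the unit ball centered at $o_i$. It lies in the halfspace $\ip qb\ge\eta$ and touches its boundary, so it can be covered cheaply only by a mixture that points almost exactly along $b$.

\begin{claim}\label{claim:yes}
In the Yes case, there is a set $N\subseteq\Gamma$ of size at most $k+2$ with the following property. For every $t\in\Gamma$ and $q\in A(0,t)$, some $u\in N$ has $g_u(q)\ge\mu_0:=\eps_0r^2/4$. This holds in any Euclidean space containing $\Gamma$.
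\end{claim}
\begin{proof}
Let $N$ consist of $h^+$, $h^-$, and the points $u_\ell$ for the $k$ labels of a labeling that covers all edges. If $t=h^\pm$, take $u=t$. If $t=u_\ell$ for any label $\ell$, take $u=h^+$. In both cases Claim~\ref{claim:near} applies and $\norm q\ge r/2$, so $g_u(q)\ge\mu_0$.

Let $t=t_i$. The vectors $v_\ell$ of the chosen labels sum to $2\sqrt{|F|}\,b$. Pick $u=h^-$ with probability $1/2$, and otherwise pick $u_\ell$ for a uniformly random chosen label. Then $\E u=(r\theta\sqrt{|F|}/k)\,b$ and $\E\norm u^2\le4r^2$. Hence
\[
\E g_u(q)\ge\frac{2r\theta\eta}k-4r^2=4r^2\ge\mu_0 .\qedhere
\]
\end{proof}

\begin{claim}\label{claim:no}
In the No case, let $N\subseteq\Gamma$ have size less than $\kappa k$. Then there are $t\in\Gamma$ and a query $q$ in the coordinate space of the gadget such that $\norm q^2-c^2\norm{q-t}^2\ge(c^2-1)\eta$ and $g_u(q)<0$ for all $u\in N$.
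\end{claim}
\begin{proof}
Some target $t_i$ is not in $N$. Choose one label for each point $u_\ell\in N$. The chosen labels fail to cover some edge $e=(x,y)$. That is, the sets
\[
\Sigma_x:=\{\pi_e(\sigma):(x,\sigma)\text{ chosen}\},\qquad\Sigma_y:=\{\sigma:(y,\sigma)\text{ chosen}\}
\]
are disjoint. Let
\[
z:=2\sqrt{|F|}\Big(a_e-\sum_{\sigma\in\Sigma_x}f_{e,\sigma}+\sum_{\sigma\in\Sigma_y}f_{e,\sigma}\Big),\qquad q:=\lambda p_i+\eta z .
\]
Then $\ip z{v_\ell}=0$ for each chosen label. Also $\ip zb=2$ and $\norm z^2\le1/\eta$. Therefore
\[
\norm{q-o_i}^2=\eta^2\norm z^2-4\eta(1+\eta)+(1+\eta)^2\le1-\eta,
\]
and~\eqref{eq:apol} gives the first assertion with $t=t_i$.

The query is orthogonal to $h^\pm$ and to every $u_\ell\in N$, so these points have negative gain. For $j\ne i$, we have $g_{t_j}(q)=\gamma\big(4\eta(1+\eta)-(c^2-1)\big)$, which is negative because $\eta\le(c-1)/4$.
\end{proof}

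\subsection{Repeating the Gadget at Many Scales}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Apply Lemma~\ref{lem:lc} with $\delta/2$ in place of $\delta$. Let $L=|\Gamma|$, and let $\Lambda$ be a sufficiently large polynomial in $M$. For $j\in[L]$, let $\Gamma_j$ be a copy of $\Gamma$ scaled by $\Lambda^j$, and place the copies in mutually orthogonal coordinate spaces. Let $\Gamma_0=\{0\}$ and $P=\bigcup_{j=0}^L\Gamma_j$. Then $n=L^2+1$ satisfies $M\le n\le\poly(M)$.

\emph{Yes case.} Join each $s\in\Gamma_j$ to the rest of $\Gamma_j$, to the origin, and to the copy of $N$ from Claim~\ref{claim:yes} in each $\Gamma_{j'}$ with $j'>j$. The maximum degree is at most $L(k+3)$. Consider a target $t\in\Gamma_{j'}$ with $t\ne s$, and a query $q\in A(s,t)$.
\begin{itemize}
\item If $j'=j$, the edge $(s,t)$ is $\gamma$-improving.
\item If $j'<j$, then $\norm t\le c\Lambda^{j-1}\le\zeta r\Lambda^j\le\zeta\norm{s-t}$. The edge $(s,0)$ is $\eps_0$-improving by Claim~\ref{claim:near}.
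\item If $j'>j$, rescale by $\Lambda^{-j'}$, so that $\norm s\le c/\Lambda$. By~\eqref{eq:apol}, the centers and radii of $A(s,t)$ and $A(0,t)$ differ by $O_c(1/\Lambda)$. So $q$ is within $O_c(1/\Lambda)$ of some $q'\in A(0,t)$. Take $u\in N$ with $g_u(q')\ge\mu_0$. All vectors involved have norm $O_c(1)$, so
\[
\norm{q-s}^2-\norm{q-u}^2\ge\mu_0-O_c(1/\Lambda)\ge\mu_0/2 .
\]
Thus $(s,u)$ is $\Omega_c(\mu_0)$-improving.
\end{itemize}
Since $\mu_0\ge1/\poly(M)$, this is a $(c,n^{-C})$-proximity graph for a suitable $C$.

Greedy search on this graph visits at most four vertices. To see this, note that the search never moves to a vertex it evaluated before the current step. After a move inside a copy there are no new neighbors, so the search stops. After a move to a copy of larger index, all new neighbors lie in that copy. The only other move is to the origin, which can happen only at the first step. So the query time is at most $4L(k+3)$.

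\emph{No case.} Let $G$ be a $c$-proximity graph, let $s\in\Gamma_j$, and let $j'>j$. We claim that $s$ has at least $\kappa k$ edges into $\Gamma_{j'}$. Suppose not. Rescale by $\Lambda^{-j'}$, take $t$ and $q$ from Claim~\ref{claim:no} in the space of $\Gamma_{j'}$, and consider the query $q+s$. It is at distance $\norm q$ from $s$. As $s$ is orthogonal to the space of $\Gamma_{j'}$,
\[
\norm q^2-c^2\norm{q+s-t}^2\ge(c^2-1)\eta-c^2\norm s^2>0,
\]
so $s$ is bad for this query. An out-neighbor $u\in\Gamma_{j'}$ is at squared distance $\norm{q-u}^2+\norm s^2>\norm q^2$. Any other out-neighbor is at squared distance $\norm q^2+\norm{s-u}^2>\norm q^2$. The search therefore stops at $s$, a contradiction.

It follows that the origin has degree at least $L\kappa k$, which is also a lower bound on the worst-case query time. It also follows that $G$ has at least $\kappa kL\binom L2$ edges.

\emph{Conclusion.} For all three objectives the two cases differ by a factor $\Omega(\kappa)$, and $2^{\log^{1-\delta}n}=o(\kappa)$. An algorithm with this ratio would distinguish the cases through the size or the maximum degree of its output. Finally, the points have norm at most $2^{\poly(M)}$, and the inequalities that bound the gains have slack at least $2^{-\poly(M)}$. So all coordinates can be rounded to $\poly(M)$ bits.
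\end{proof}

\subsection{The Loss of $1/\eps$ Against Randomized Graphs}

The last result shows that the second term in the degree bound of Theorem~\ref{thm:main} is tight up to the factor $\log(2/\eps)$, even for algorithms with unlimited running time.

\begin{theorem}\label{thm:intgap}
Fix $c>1$. For every sufficiently small $\eps>0$, there are a Euclidean dataset of size $O_c(1/\eps)$ and a vertex $s$ with $k_s\le2$, such that every $c$-proximity graph has $\deg(s)=\Omega_c(1/\eps)$.
\end{theorem}
\begin{proof}
In this proof let $\eta=(c-1)/4$, $K=\zeta/2$ and $\sigma=4(c+1)^2\eps/\eta$. We take $\eps\le\eps_0$ small enough that $\sigma\le\min\{\eta,1\}$. Let $B=\lceil1/\sigma\rceil$ and $r=(2\eta-\sigma)/(1+K^2)\ge\eta/2$. With $b,e_1,\dots,e_B,p_1,\dots,p_B$ orthonormal, the dataset consists of $s=0$ and, for $i,j\in[B]$, the points
\[
u_i=r(b+Ke_i),\qquad t_j=\gamma o_j,\quad\text{where }o_j=(1+\eta)b+\sqrt{c^2-(1+\eta)^2}\,p_j .
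\]
A query in $A(0,t_j)$ has the form $q=o_j+y$ with $\norm y\le1$. Writing $y_b=\ip yb$ and $y_i=\ip y{e_i}$, we have
\begin{equation}\label{eq:gap}
g_{u_i}(q)/r=\sigma+2(1+y_b)+2Ky_i .
\end{equation}

\emph{A sparse randomized graph.} Join $s$ to $u_1$ and to a uniformly random $u_i$, and give every other vertex all possible edges. By Claim~\ref{claim:near}, the edge to $u_1$ serves every ball $A(0,u_i)$. For $q\in A(0,t_j)$, let $w=\sum_iy_i^2\le1-y_b^2\le2(1+y_b)$. At least half of the indices satisfy $y_i^2\le2w/B$. For those indices, \eqref{eq:gap} is at least
\[
\sigma+w-2K\sqrt{2w/B}\ \ge\ \sigma-2K^2/B\ \ge\ \sigma/2 .
\]
The gain is then at least $\eta\sigma/4=\eps(c+1)^2\ge\eps\norm q^2$. So if $s$ is bad, it has an $\eps$-improving edge with probability at least $1/2$. No other bad vertex can stop the search, and hence $k_s\le2$.

\emph{Every correct graph is dense at $s$.} Suppose $\deg(s)\le K^2/(2\sigma)<B$, and pick a target $t_j$ that is not an out-neighbor of $s$. Set $y_b=-1+\sigma/2$, set $y_i=-\sigma/K$ for each out-neighbor $u_i$, and set all other coordinates of $y$ to zero. Then $\norm y^2\le(1-\sigma/2)^2+\sigma/2<1$, so $s$ is bad for $q=o_j+y$. By~\eqref{eq:gap}, every out-neighbor $u_i$ has gain $0$. Since $\ip qb\le2\eta$, every other target has gain at most $\gamma(4\eta(1+\eta)-(c^2-1))<0$. Greedy search therefore stops at $s$. So every $c$-proximity graph has $\deg(s)>K^2/(2\sigma)=\Omega_c(1/\eps)$.
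\end{proof}

\end{document}
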